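\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\mubf}{\bm{\mu}}
\newcommand{\nubf}{\bm{\nu}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}

\begin{document}

\title[A short proof of the Ishihara property]{A short proof of the Ishihara property for harmonic mappings valued in the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavenant proved that, given Lipschitz boundary values in the Wasserstein space and a functional $F$ convex along generalized geodesics, some harmonic extension $\mubf$ is such that $F\circ\mubf$ is subharmonic and obeys the maximum principle. We give a short proof, valid for every harmonic extension and on every Lipschitz domain. Stopping the gradient flow of $F$ when it meets a rising threshold defines a contraction, which lowers the Dirichlet energy of any mapping violating the maximum principle. Once $F\circ\mubf$ is known to be bounded, its subharmonicity follows from a summation by parts. The facts we need on the Dirichlet problem are proved directly from the Benamou--Brenier definition.
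\end{abstract}

\maketitle

\section{Introduction}

\subsection{Harmonic mappings and convex functions}

Let $f:\Omega\subset\R^p\to\R^q$ be harmonic and $F:\R^q\to\R$ be smooth and convex. The chain rule gives $\Delta(F\circ f)\geqslant0$, so that $F\circ f$ is controlled by its values on $\partial\Omega$. The same holds for mappings between Riemannian manifolds, where it goes under the name of Ishihara \cite{Ish}. Brenier \cite{Bre} introduced harmonic mappings whose values are probability measures, and conjectured that they share this property when $F$ is the entropy. Here there is no chain rule to rely on: the mappings are not known to be continuous, and $F$ is only lower semi-continuous (l.s.c.), with the value $+\infty$ on a dense set.

\subsection{Related works}

The result we reprove is \cite[Theorem 6.3]{Lav}. Lavenant identifies the Dirichlet energy with that of Korevaar and Schoen \cite{KS}, minimizes penalized nonlocal energies on an enlarged domain, and proves a Jensen inequality for the minimizers. He then passes to the limit in two parameters, in both orders. This produces one solution, depending on $F$, with the desired properties.

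The closest work, and the simplest earlier proof known to us, is due to Lavenant, Monsaingeon, Tamanini and Vorotnikov \cite{LMTV}. They let $\mubf(\xi)$ follow the gradient flow of $F$ for a time depending on $\xi$, a device used for curves in \cite{DS,BM,MTV}, and they treat every minimizer. Their main difficulty is that $F\circ\mubf$ is not known to be integrable, which leads them to perturb $\mubf$ up to the boundary. They shift all times by a further parameter, prove $W^{1,1}$ regularity and identify a trace by means of slope estimates, and establish an inequality with a boundary term. Integrability and the maximum principle then come from elliptic regularity for the Poisson equation, under the standing assumption that $\Omega$ is of class $C^{2,\alpha}$. To apply their result to Brenier's problem, one also needs the identification of energies from \cite{Lav}. On the other hand, they cover general metric targets and boundary values with $F$ merely integrable, which we do not attempt.

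We take from \cite{MTV,LMTV} the inequality of Lemma \ref{lm_two_times} and the interior perturbation of Subsection \ref{sub_subharmonic}. Our contribution is to obtain the maximum principle \emph{first}, from the few lines of Lemma \ref{lm_stopped}. This removes the whole boundary analysis just described. The lemma is a variant of Sharafutdinov's retraction \cite{Sha}, in which a gradient flow is stopped on a level set (see also \cite{AKP}). The Korevaar--Schoen theory is not needed either, as difference quotients along the coordinate axes are enough.

\subsection{Main definitions and results}

Let $\Omega\subset\R^p$ be a bounded connected open set with Lipschitz boundary and outward normal $\nbf$. Let $D\subset\R^q$ be compact and convex, with non empty interior. The set $\Prob(D)$ of probability measures on $D$, with the quadratic Wasserstein distance $W_2$, is a compact metric space whose topology is that of weak convergence. A measurable mapping $\mubf:\Omega\to\Prob(D)$ is identified with the measure $\mubf(\xi,\mathrm{d}x)\dd\xi$ on $\Omega\times D$.

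We call $\vbf=(\vbf^1,\dots,\vbf^p)$, with $\vbf^\alpha\in L^2_{\mubf}(\Omega\times D,\R^q)$, a \emph{velocity field} of $\mubf$ if
\begin{equation}\label{eq_continuity}
\iint_{\Omega\times D}(\nabla_\Omega\cdot\varphi+\nabla_D\varphi\cdot\vbf)\dd\mubf=0
\qquad\text{for all }\varphi\in C^1_c(\Omega\times D,\R^p).
\end{equation}
The test functions need not vanish on $\partial D$. The \emph{Dirichlet energy} $\Dir(\mubf)\in[0,+\infty]$ is the infimum of $\frac12\iint|\vbf|^2\dd\mubf$ over all velocity fields. Given a Lipschitz mapping $\mubf_l:\partial\Omega\to\Prob(D)$, we call $\mubf$ \emph{admissible} if it has a velocity field such that, for all $\varphi\in C^1(\overline\Omega\times D,\R^p)$,
\begin{equation}\label{eq_boundary}
\iint_{\Omega\times D}(\nabla_\Omega\cdot\varphi+\nabla_D\varphi\cdot\vbf)\dd\mubf
=\int_{\partial\Omega}\int_D\varphi(\xi,x)\cdot\nbf(\xi)\,\mubf_l(\xi,\mathrm{d}x)\dd\mathcal{H}^{p-1}(\xi).
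\end{equation}
A \emph{solution of the Dirichlet problem} is a minimizer of $\Dir$ among admissible mappings. This is the problem of \cite{Lav}, written with the velocity $\vbf$ rather than the momentum $\vbf\mubf$.

Finally, $F:\Prob(D)\to\R\cup\{+\infty\}$ is \emph{convex along generalized geodesics} if the following holds. For all $\rho,\rho_0,\rho_1\in\Prob(D)$ there is $\gamma\in\Prob(D^3)$, whose $(x,y)$- and $(x,z)$-marginals are optimal plans from $\rho$ to $\rho_0$ and from $\rho$ to $\rho_1$, such that $t\mapsto F\big(((1-t)y+tz)\#\gamma\big)$ is convex on $[0,1]$.

\begin{theo}\label{theo_main}
Let $F:\Prob(D)\to\R\cup\{+\infty\}$ be l.s.c., convex along generalized geodesics, and finite on a dense set. Let $\mubf_l:\partial\Omega\to\Prob(D)$ be Lipschitz, with $M:=\sup_{\partial\Omega}F\circ\mubf_l<+\infty$.
\begin{itemize}
\item[(i)] The Dirichlet problem has solutions, and one of them minimizes $\int_\Omega F\circ\mubf$ among all solutions.
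\item[(ii)] Every solution $\mubf$ satisfies $F\circ\mubf\leqslant M$ a.e.\ on $\Omega$.
\item[(iii)] For every solution $\mubf$, one has $\Delta(F\circ\mubf)\geqslant0$ in the sense of distributions on $\Omega$.
\end{itemize}
\end{theo}

This contains \cite[Theorem 6.3]{Lav} in full. There, $F$ is either finite and continuous, or \emph{regular}. A regular functional is in particular l.s.c.\ and finite on measures with bounded density, and these are dense in $\Prob(D)$. The further requirement in the definition of regularity, that $\mubf\mapsto\int_\Omega F\circ\mubf$ be weakly l.s.c., is not needed.

Both (ii) and (iii) are proved by comparing $\mubf$ with the mapping obtained by running the gradient flow of $F$ from each $\mubf(\xi)$. For (ii) the running time is a function of the value $\mubf(\xi)$, and for (iii) it is a function of the point $\xi$. This is done in Section \ref{sec_ishihara}. Before that, Section \ref{sec_prelim} states the two textbook theorems on the Wasserstein space that we use, both of which are also used in \cite{Lav}. Section \ref{sec_energy} expresses the energy and the boundary condition in metric terms, and Section \ref{sec_problem} proves (i). No result of \cite{Lav} or \cite{LMTV} is assumed.

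\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}

We write $(e_\alpha)_{1\leqslant\alpha\leqslant p}$ for the canonical basis of $\R^p$. Functions of class $C^1$ on $\overline\Omega\times D$ are restrictions of $C^1$ functions on $\R^{p+q}$, so polynomials are dense among them. For a polynomial $a$ on $\R^q$ we set
\[
m_a(\rho):=\int_Da\dd\rho .
\]
The functions $m_a$ are Lipschitz on $\Prob(D)$, and those given by monomials already separate points. The trace of $f\in H^1(\Omega)$ is denoted by $\Tr f$, and we use the classical properties of real-valued Sobolev functions freely \cite[Chapter 4]{EG}. The functional $F$ is always as in Theorem \ref{theo_main}. Being l.s.c.\ on a compact space, it is bounded from below.

\subsection{Curves in the Wasserstein space}

\begin{theo}[{\cite[Lemma 8.1.2 and Theorem 8.3.1]{AGS}}]\label{theo_curves}
Let $I$ be a bounded open interval and $t\in I\mapsto\rho_t\in\Prob(D)$ be measurable. Assume that $\partial_t\rho+\nabla\cdot(w\rho)=0$ in the sense of distributions on $I\times\R^q$, with $\int_I\int_D|w_t|^2\dd\rho_t\dd t<+\infty$. Then, for all $s<t$ outside a negligible subset of $I$,
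\[
W_2^2(\rho_s,\rho_t)\leqslant(t-s)\int_s^t\int_D|w_r|^2\dd\rho_r\dd r.
\]
\end{theo}

\subsection{Gradient flows}

\begin{theo}[{\cite[Theorems 4.0.4 and 11.2.1]{AGS}}]\label{theo_flow}
There is a semigroup $(S_t)_{t\geqslant0}$ of $1$-Lipschitz maps of $\Prob(D)$, with $S_0=\mathrm{Id}$, such that for every $\rho\in\Prob(D)$:
\begin{itemize}
\item $t\mapsto S_t\rho$ is continuous on $[0,+\infty)$;
\item $t\mapsto F(S_t\rho)$ is non increasing on $[0,+\infty)$ and finite for $t>0$;
\item for all $t>0$ and all $\sigma$ with $F(\sigma)<+\infty$,
\begin{equation}\label{eq_evi}
W_2^2(S_t\rho,\sigma)+2t\big(F(S_t\rho)-F(\sigma)\big)\leqslant W_2^2(\rho,\sigma).
\end{equation}
\end{itemize}
\end{theo}

To match the setting of \cite{AGS}, extend $F$ by $+\infty$ to the measures not supported in $D$. The flow is defined on the closure of $\{F<+\infty\}$, which is $\Prob(D)$. Formula \eqref{eq_evi} is the evolution variational inequality integrated over $(0,t)$, combined with the monotonicity of $F$ along the flow.

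\section{The Dirichlet energy}\label{sec_energy}

Let $\vbf$ be a velocity field of $\mubf$. Taking $\varphi=\zeta(\xi)a(x)e_\alpha$ in \eqref{eq_continuity} shows that, for each polynomial $a$,
\begin{equation}\label{eq_moments}
m_a\circ\mubf\in H^1(\Omega),\qquad
\partial_\alpha(m_a\circ\mubf)(\xi)=\int_D\nabla a(x)\cdot\vbf^\alpha(\xi,x)\,\mubf(\xi,\mathrm{d}x).
\end{equation}

\subsection{Difference quotients}

For $h>0$, let $\Omega_{\alpha,h}$ be the set of $\xi$ such that the segment $[\xi,\xi+he_\alpha]$ lies in $\Omega$, and put
\[
\Dir_h(\mubf):=\frac1{2h^2}\sum_{\alpha=1}^p\int_{\Omega_{\alpha,h}}W_2^2\big(\mubf(\xi+he_\alpha),\mubf(\xi)\big)\dd\xi .
\]
For $f\in L^2(\Omega)$ we define $\Dir_h(f)$ in the same way, using the distance of $\R$. It is classical that, as $h\to0$, $\Dir_h(f)$ tends to $\frac12\int_\Omega|\nabla f|^2$ if $f\in H^1(\Omega)$, and to $+\infty$ otherwise. The analogue for $\mubf$ is as follows. Its second half adapts the duality argument used for curves in \cite[Theorem 8.3.1]{AGS}.

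\begin{prop}\label{prop_quotients}
For every measurable $\mubf:\Omega\to\Prob(D)$,
\[
\Dir(\mubf)=\sup_{h>0}\Dir_h(\mubf)=\lim_{h\to0}\Dir_h(\mubf).
\]
\end{prop}

\begin{proof}
\emph{Upper bound on $\Dir_h$.} Let $\vbf$ be a velocity field and fix $\alpha$. On a.e.\ line directed by $e_\alpha$, the field $\vbf^\alpha$ is square integrable and the formula for the derivative in \eqref{eq_moments} holds in the one-dimensional weak sense, simultaneously for all monomials $a$. Sums of products $\zeta(t)a(x)$ approximate any test function in $C^1$ norm. Hence, on each interval of such a line contained in $\Omega$, the pair $(\mubf,\vbf^\alpha)$ satisfies the assumptions of Theorem \ref{theo_curves}. For a.e.\ $\xi\in\Omega_{\alpha,h}$ we get
\[
W_2^2\big(\mubf(\xi+he_\alpha),\mubf(\xi)\big)\leqslant h\int_0^h\int_D|\vbf^\alpha(\xi+re_\alpha,x)|^2\,\mubf(\xi+re_\alpha,\mathrm{d}x)\dd r.
\]
Integrating in $\xi$, summing over $\alpha$ and minimizing over $\vbf$ gives $\Dir_h(\mubf)\leqslant\Dir(\mubf)$.

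\emph{Lower bound.} Assume that $L:=\liminf_{h\to0}\Dir_h(\mubf)$ is finite, and take $\varphi\in C^\infty_c(\Omega\times\R^q,\R^p)$. For $\rho,\sigma\in\Prob(D)$, Taylor's formula integrated against an optimal plan yields
\[
\int_D\varphi^\alpha(\xi,\cdot)\dd(\sigma-\rho)\leqslant\|\nabla_D\varphi^\alpha(\xi,\cdot)\|_{L^2_\rho}\,W_2(\rho,\sigma)+C\,W_2^2(\rho,\sigma),
\]
where $C$ depends only on $\varphi$. Choose $\rho=\mubf(\xi)$ and $\sigma=\mubf(\xi+he_\alpha)$, divide by $h$, integrate over $\Omega_{\alpha,h}$ and sum over $\alpha$. For small $h$, a change of variables and the Cauchy--Schwarz inequality give
\[
\sum_{\alpha=1}^p\iint\frac{\varphi^\alpha(\xi-he_\alpha,x)-\varphi^\alpha(\xi,x)}h\dd\mubf
\leqslant\|\nabla_D\varphi\|_{L^2_{\mubf}}\sqrt{2\,\Dir_h(\mubf)}+2Ch\,\Dir_h(\mubf).
\]
Along a sequence realizing $L$ we obtain $-\iint\nabla_\Omega\cdot\varphi\dd\mubf\leqslant\sqrt{2L}\,\|\nabla_D\varphi\|_{L^2_{\mubf}}$. By the Riesz representation theorem, there is $\vbf$ with $\|\vbf\|_{L^2_{\mubf}}\leqslant\sqrt{2L}$ such that \eqref{eq_continuity} holds for smooth $\varphi$, and then for $C^1$ test functions by density. Thus $\Dir(\mubf)\leqslant L$.
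\end{proof}

In particular, if $\Dir(\mubf)<+\infty$ and $g:\Prob(D)\to\R$ is Lipschitz, then $g\circ\mubf\in H^1(\Omega)$.

\subsection{Boundary values}

As in \cite{Lav}, we read the boundary values on scalar averages of $\mubf$.

\begin{prop}\label{prop_trace}
If $\Dir(\mubf)<+\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mubf$ is admissible;
\item[(b)] $\Tr(m_a\circ\mubf)=m_a\circ\mubf_l$ for every polynomial $a$;
\item[(c)] $\Tr(g\circ\mubf)=g\circ\mubf_l$ for every Lipschitz function $g:\Prob(D)\to\R$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\varphi=\zeta(\xi)a(x)$ with $\zeta\in C^1(\overline\Omega,\R^p)$. By \eqref{eq_moments} and the divergence theorem, for any velocity field the l.h.s.\ of \eqref{eq_boundary} equals $\int_{\partial\Omega}\Tr(m_a\circ\mubf)\,\zeta\cdot\nbf$. The r.h.s.\ equals $\int_{\partial\Omega}(m_a\circ\mubf_l)\,\zeta\cdot\nbf$. As such $\varphi$ span a dense subspace of $C^1(\overline\Omega\times D,\R^p)$, (a) and (b) are equivalent.

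Clearly (c) implies (b). Conversely, on bounded $H^1$ functions the trace is multiplicative and does not increase the $L^\infty$ norm. So (b) gives $\Tr(P\circ\mubf)=P\circ\mubf_l$ for every $P$ in the algebra generated by the $m_a$. It follows that, for $g$ Lipschitz,
\[
\|\Tr(g\circ\mubf)-g\circ\mubf_l\|_\infty\leqslant2\sup_{\Prob(D)}|g-P|.
\]
By the Stone--Weierstrass theorem, the r.h.s.\ can be made arbitrarily small.
\end{proof}

\section{The Dirichlet problem}\label{sec_problem}

\subsection{Lipschitz extension}

We first need one admissible mapping. The idea of shrinking the boundary values to a Dirac mass comes from \cite{Lav}, where the extension theorem is credited to Santambrogio and De Pauw.

\begin{prop}\label{prop_extension}
The mapping $\mubf_l$ has a Lipschitz extension to $\overline\Omega$, and any such extension is admissible.
\end{prop}

\begin{proof}
We start with the standard fact that $\partial\Omega$ is a Lipschitz retract of a neighborhood. Near a boundary point, let $\pi$ be the vertical projection onto the graph describing $\partial\Omega$, and let $\zeta$ be a cutoff function equal to $1$ on a smaller open neighborhood $V$. The map $\xi\mapsto\xi+\zeta(\xi)(\pi(\xi)-\xi)$ is Lipschitz on $\R^p$, fixes each point of $\partial\Omega$, and sends $V$ into $\partial\Omega$. Cover $\partial\Omega$ by such sets $V_1,\dots,V_N$, with maps $r_1,\dots,r_N$. Then $r:=r_N\circ\dots\circ r_1$ fixes each point of $\partial\Omega$, and sends the open set $U:=\bigcup_i(r_{i-1}\circ\dots\circ r_1)^{-1}(V_i)\supset\partial\Omega$ into $\partial\Omega$.

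Now fix $x_0\in D$ and $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ on $\partial\Omega$. For $\xi\in U$, let $\mubf_b(\xi)$ be the image of $\mubf_l(r(\xi))$ by $x\mapsto x_0+\chi(\xi)(x-x_0)$, and set $\mubf_b=\delta_{x_0}$ outside $U$. This mapping extends $\mubf_l$. It is Lipschitz because $(\lambda,\rho)\mapsto(x_0+\lambda(\cdot-x_0))\#\rho$ is Lipschitz from $[0,1]\times\Prob(D)$ to $\Prob(D)$. Any Lipschitz extension has finite energy by Proposition \ref{prop_quotients}, and satisfies (b) in Proposition \ref{prop_trace}.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{theo_main}(i)]
Let $(\mubf_n)$ be admissible mappings with bounded energies. For each monomial $a$, the sequence $(m_a\circ\mubf_n)$ is bounded in $H^1(\Omega)$. By Rellich's theorem and a diagonal extraction, we may assume that all these sequences converge weakly in $H^1(\Omega)$ and a.e. Since $\Prob(D)$ is compact and the moments separate its points, $\mubf_n(\xi)$ converges to some $\mubf(\xi)$ for a.e.\ $\xi$. By dominated convergence, $\Dir_h(\mubf)=\lim_n\Dir_h(\mubf_n)$ for each $h$, so Proposition \ref{prop_quotients} gives $\Dir(\mubf)\leqslant\liminf_n\Dir(\mubf_n)$. Condition (b) of Proposition \ref{prop_trace} is stable under weak $H^1$ convergence, so $\mubf$ is admissible. Finally, $\int_\Omega F\circ\mubf\leqslant\liminf_n\int_\Omega F\circ\mubf_n$ by Fatou's lemma.

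Apply this to a minimizing sequence for $\Dir$, which exists by Proposition \ref{prop_extension}, to get a solution. Then apply it to a sequence of solutions along which $\int_\Omega F\circ\mubf_n$ tends to its infimum over all solutions.
\end{proof}

\section{The Ishihara property}\label{sec_ishihara}

\subsection{Two estimates on the flow}

The first estimate is from \cite{MTV,LMTV}.

\begin{lm}\label{lm_two_times}
Let $\rho,\sigma\in\Prob(D)$ and $s,t\geqslant0$ be such that $F(S_s\rho)$ and $F(S_t\sigma)$ are finite. Then
\[
W_2^2(S_s\rho,S_t\sigma)+2(s-t)\big(F(S_s\rho)-F(S_t\sigma)\big)\leqslant W_2^2(\rho,\sigma).
\]
\end{lm}

\begin{proof}
By symmetry we may assume $s\geqslant t$. By \eqref{eq_evi}, applied to the points $S_t\rho$, $S_t\sigma$ and the time $s-t$, the l.h.s.\ is at most $W_2^2(S_t\rho,S_t\sigma)$. It remains to recall that $S_t$ is $1$-Lipschitz.
\end{proof}

We now stop the flow as soon as $F$ is below the rising threshold $M+t$:
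\[
\theta(\rho):=\min\{t\geqslant0\ :\ F(S_t\rho)\leqslant M+t\},\qquad T(\rho):=S_{\theta(\rho)}\rho .
\]
The minimum exists because $t\mapsto F(S_t\rho)$ is l.s.c., non increasing, and finite for $t>0$. Note that $\theta(\rho)=0$ if and only if $F(\rho)\leqslant M$, and that $T(\rho)=\rho$ in this case.

\begin{lm}\label{lm_stopped}
For all $\rho,\sigma\in\Prob(D)$,
\[
W_2^2\big(T(\rho),T(\sigma)\big)+2\,|\theta(\rho)-\theta(\sigma)|^2\leqslant W_2^2(\rho,\sigma).
\]
\end{lm}

\begin{proof}
Put $t:=\theta(\sigma)$. If $\theta(\rho)=t$, the claim holds because $S_t$ is $1$-Lipschitz. Otherwise we may assume $\theta(\rho)>t$. For $t<s<\theta(\rho)$ we have $F(S_s\rho)>M+s$ and $F(S_t\sigma)\leqslant M+t$, so Lemma \ref{lm_two_times} gives
\[
W_2^2\big(S_s\rho,T(\sigma)\big)+2(s-t)^2\leqslant W_2^2(\rho,\sigma).
\]
Let $s$ increase to $\theta(\rho)$.
\end{proof}

A fixed threshold, as in Sharafutdinov's construction, would give only the first term of this estimate. The second term is what forces the maximum principle on every solution.

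\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{theo_main}(ii)]
Let $\mubf$ be a solution. By Lemma \ref{lm_stopped}, the maps $T$ and $\theta$ are Lipschitz and $\Dir_h(T\circ\mubf)+2\,\Dir_h(\theta\circ\mubf)\leqslant\Dir_h(\mubf)$. Letting $h\to0$,
\begin{equation}\label{eq_gain}
\Dir(T\circ\mubf)+\int_\Omega|\nabla(\theta\circ\mubf)|^2\dd\xi\leqslant\Dir(\mubf).
\end{equation}
As $F\circ\mubf_l\leqslant M$, we have $T\circ\mubf_l=\mubf_l$ and $\theta\circ\mubf_l=0$. Proposition \ref{prop_trace}(c), with $g=m_a\circ T$ and with $g=\theta$, therefore shows that $T\circ\mubf$ is admissible and that $\theta\circ\mubf$ has zero trace. By minimality of $\mubf$, \eqref{eq_gain} forces $\nabla(\theta\circ\mubf)=0$. Hence $\theta\circ\mubf=0$ a.e., that is, $F\circ\mubf\leqslant M$ a.e.
\end{proof}

\subsection{Subharmonicity}\label{sub_subharmonic}

As $F\circ\mubf$ is now known to be bounded, the perturbation of \cite{LMTV} can be used with a compactly supported time and without any regularization.

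\begin{proof}[Proof of Theorem \ref{theo_main}(iii)]
Let $\mubf$ be a solution. Take a non negative $\psi\in C^\infty_c(\Omega)$ and $\tau>0$, and set
\[
\nubf_\tau(\xi):=S_{\tau\psi(\xi)}\mubf(\xi),\qquad f_\tau:=F\circ\nubf_\tau .
\]
These are measurable because $(t,\rho)\mapsto S_t\rho$ is continuous. By (ii), $\min F\leqslant f_\tau\leqslant F\circ\mubf\leqslant M$ a.e. Let $h$ be smaller than the distance from the support of $\psi$ to $\partial\Omega$. Lemma \ref{lm_two_times} and a summation by parts give
\begin{align*}
\Dir_h(\nubf_\tau)-\Dir_h(\mubf)
&\leqslant-\tau\sum_{\alpha=1}^p\int_{\Omega_{\alpha,h}}\frac{\psi(\xi+he_\alpha)-\psi(\xi)}{h}\,\frac{f_\tau(\xi+he_\alpha)-f_\tau(\xi)}{h}\dd\xi\\
&=\tau\sum_{\alpha=1}^p\int_\Omega f_\tau(\xi)\,\frac{\psi(\xi+he_\alpha)-2\psi(\xi)+\psi(\xi-he_\alpha)}{h^2}\dd\xi .
\end{align*}
Letting $h\to0$, we find
\[
\Dir(\nubf_\tau)\leqslant\Dir(\mubf)+\tau\int_\Omega f_\tau\,\Delta\psi\dd\xi .
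\]
So $\nubf_\tau$ has finite energy. It coincides with $\mubf$ near $\partial\Omega$, hence it is admissible by Proposition \ref{prop_trace}(b). By minimality of $\mubf$, we get $\int_\Omega f_\tau\,\Delta\psi\geqslant0$.

As $\tau\to0$, $\nubf_\tau(\xi)$ tends to $\mubf(\xi)$. Since $F$ is l.s.c.\ and $f_\tau\leqslant F\circ\mubf$, it follows that $f_\tau\to F\circ\mubf$ pointwise. Dominated convergence yields $\int_\Omega(F\circ\mubf)\,\Delta\psi\geqslant0$.
\end{proof}

\end{document}
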